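\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\symdiff}{\triangle}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfv}{\mathbf{v}}
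\newcommand{\bfw}{\mathbf{w}}

\title{The parity problem for representable $\Delta$-matroids:\\ lifts, isotropy and NP-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Delta$-matroid can be represented by a skew-symmetric or by a symmetric matrix. For skew-symmetric matrices, Geelen, Iwata and Murota solved the parity problem in polynomial time. We settle the symmetric case over every field: the problem is polynomial in characteristic two and NP-hard in every other characteristic, already for adjacency matrices of graphs that are one edge away from being bipartite.

The dividing line comes from the lift of a $\Delta$-matroid, which trades a rank-one term for an extra row and column. We extend the lift to every anisotropic quadratic form and show that no other form is tractable unless $\mathrm{P}=\mathrm{NP}$. For symmetric matrices, the lift solves the parity problem up to an additive error equal to a Witt index, and a smaller error is NP-hard to achieve. We also classify the Hermitian case and obtain hardness for $\Delta$-matroid intersection and delta-covering.
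\end{abstract}

\section{Introduction}

The \emph{parity problem} takes a $\Delta$-matroid whose ground set is divided into pairs, and asks for a basis that splits as few pairs as possible. It contains graph matching, matroid intersection and matroid parity. For abstract matroids it is intractable \cite{JK1982,Lovasz1981}, so one asks for a matrix representation. Lov\'asz \cite{Lovasz1981} showed that a representation is enough for matroids, whatever the field.

For $\Delta$-matroids, Bouchet \cite{Bouchet1988} introduced two kinds of representation: the bases are given by the nonsingular principal submatrices of a skew-symmetric matrix, or of a symmetric one. Geelen, Iwata and Murota \cite{GIM2003} extended Lov\'asz's algorithmic and minimax theorems to the first kind. Of the second kind, binary matrices are known to be tractable \cite{GIM2003,DF2003}. Later work treats projections of skew-symmetric representations \cite{KT2014,KW2025} and direct sums of explicitly listed $\Delta$-matroids \cite{KKR2018}. To our knowledge, the complexity for symmetric matrices over $\mathbb{Q}$, or over any field of odd characteristic, has remained open. We determine it.

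\begin{theorem}\label{thm: symmetric}
Let $K$ be a field, and consider $\Delta$-matroids represented by symmetric matrices over $K$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\operatorname{char}K=2$, then the parity problem is solvable in polynomial time.
\item If $\operatorname{char}K\ne2$, then it is NP-hard to decide whether some basis splits no pair. This holds even for adjacency matrices of graphs that have maximum degree at most $7$ and become bipartite after one edge is deleted.
\end{enumerate}
\end{theorem}

Part (i) is a short deduction from known results; part (ii) is the new one. The adjacency matrix of a bipartite graph represents a twisted linear matroid, so a single edge separates the hard instances from Lov\'asz's theorem.

Our starting point is the \emph{lift}, which Ding and Kim \cite{DK2026} use to carry results from orientable to pseudo-orientable ribbon graphs. For $\Delta$-matroids it is due to Geelen and Murota \cite{Murota2021}, and its matrix form is implicit in \cite{vGM2019,CCLV2025}. If $\bfA$ is skew-symmetric, the lift replaces
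\[
\bfA+\bfv\bfv^T\qquad\text{by the skew-symmetric matrix}\qquad
\bfA_{\bfv}=\begin{pmatrix}\bfA&\bfv\\-\bfv^T&0\end{pmatrix},
\]
and the principal minors of the first matrix reappear in the second. The following classical identity (see \cite{Knuth1996}) suggests how far this can go. When $\bfA$ has odd order,
\[
\det(\bfA+\bfv\bfw^T)=\pf(\bfA_{\bfv})\,\pf(\bfA_{\bfw}).
\]
For $\bfv=\bfw$, nonsingularity is one Pfaffian condition. For independent $\bfv$ and $\bfw$, it is two conditions that must hold at once. The quadratic forms of the two perturbations are $y^2$ and $y_1y_2$, and the second has zeros that do not form a subspace. We prove that this is the only obstruction.

\begin{theorem}\label{thm: forms}
Fix an $r\times r$ matrix $\bfQ$ over a field $K$, and let $q(y)=y^T\bfQ y$. Consider the parity problem for matrices $\bfA+\bfV\bfQ\bfV^T$, where the skew-symmetric matrix $\bfA$ and the matrix $\bfV$ belong to the input. If the zeros of $q$ form a subspace of $K^r$, then the problem is solvable in polynomial time. Otherwise it is NP-hard.
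\end{theorem}

The lift remains useful on the hard side. Write a symmetric matrix in the form
\begin{equation}\label{eq: saddle}
\bfM=\begin{pmatrix}\bfS&\bfB\\ \bfB^T&0\end{pmatrix},
\end{equation}
where the zero block may be empty. The case $\bfS=0$ is linear matroid parity. In general, the Witt index of $\bfS$ measures exactly how close to the optimum one can get.

\begin{theorem}\label{thm: Witt}
Let $\operatorname{char}K\neq2$. There is a polynomial-time algorithm for the parity problem on matrices \eqref{eq: saddle} whose output splits at most $\nu$ more pairs than the optimum, where $\nu$ is the Witt index of $\bfS$. For every fixed $\nu\ge1$, it is NP-hard to guarantee at most $\nu-1$ more pairs on instances of Witt index $\nu$.
\end{theorem}

The same construction has several other consequences:
\begin{itemize}
\item The parity problem is NP-hard for Hermitian matrices over every field with a nontrivial involution, including $\mathbb{F}_4$ (Corollary~\ref{cor: Hermitian}).
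\item The intersection and delta-covering problems \cite{Bouchet1995,BJ2000} are NP-hard for symmetric matrices in characteristic other than two (Corollary~\ref{cor: covering}).
\item It is NP-complete to decide whether a graph has a perfect fractional matching that is integral on prescribed edges (Corollary~\ref{cor: fractional}).
\end{itemize}

In \S\ref{sec: preliminaries} we fix notation and state the theorem of Geelen, Iwata and Murota. In \S\ref{sec: lifts} we extend the lift to several columns and derive the algorithms. In \S\ref{sec: hardness} we give the reduction and finish the proofs of the three theorems. The consequences above and one open question are in \S\ref{sec: consequences}.

\section{Preliminaries}\label{sec: preliminaries}

We recall what we need about representations (\S\ref{sec: representations}), the parity problem (\S\ref{sec: parity}) and quadratic forms (\S\ref{sec: forms}).

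\subsection{$\Delta$-matroids and their representations}\label{sec: representations}

A \emph{set system} is a pair $D=(E,\cB)$, where $E$ is finite and $\cB$ is a nonempty family of subsets of $E$, called \emph{bases}. It is a \emph{$\Delta$-matroid} if for all $X,Y\in\cB$ and $e\in X\symdiff Y$, some $f\in X\symdiff Y$, possibly equal to $e$, satisfies $X\symdiff\{e,f\}\in\cB$. For $T\subseteq E$, the \emph{twist} $D*T$ has bases $X\symdiff T$ with $X\in\cB$.

Let $\bfM$ be a square matrix indexed by $E$. We write $\bfM[X]$ for its principal submatrix on $X$, and $D(\bfM)$ for the set system whose bases are the sets $X$ with $\bfM[X]$ nonsingular. The empty matrix counts as nonsingular. Skew-symmetric matrices are required to have zero diagonal; equivalently, $x^T\bfA x=0$ for all $x$.

If $\bfM$ is symmetric or skew-symmetric, then $D(\bfM)$ is a $\Delta$-matroid \cite{Bouchet1988}, and we say that $\bfM$ \emph{represents} each of its twists. The next two facts are standard.

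\begin{lemma}\label{lem: row basis}
Let $\bfN$ be symmetric or skew-symmetric. If the rows indexed by $Y$ form a basis of the row space, then $\bfN[Y]$ is nonsingular.
\end{lemma}
\begin{proof}
The columns indexed by $Y$ span the column space. They still do so after the rows outside $Y$ are deleted, and the remaining matrix has rank $|Y|$.
\end{proof}

\begin{lemma}\label{lem: even sets}
Let $\bfC$ be a skew-symmetric matrix with every entry above the diagonal equal to $1$. Over any field, the bases of $D(\bfC)$ are the sets of even size.
\end{lemma}
\begin{proof}
Principal submatrices of $\bfC$ have the same form, and those of odd order are singular. Let $p_k$ be the Pfaffian in order $2k$. Expanding along the first row gives $p_k=\sum_{j=2}^{2k}(-1)^jp_{k-1}=p_{k-1}$. Hence $p_k=1$.
\end{proof}

\subsection{The parity problem}\label{sec: parity}

A \emph{pairing} $\Pi$ of $E$ is a partition into sets of size two. A set \emph{splits} a pair if it contains exactly one of its elements. Let $\delta(D,\Pi)$ be the least number of pairs split by a basis of $D$.

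\begin{definition}
An instance of the \emph{parity problem} for a class of matrices consists of a matrix $\bfM$ in the class, a set $T$ and a pairing $\Pi$. The task is to find a basis of $D(\bfM)*T$ that splits exactly $\delta(D(\bfM)*T,\Pi)$ pairs.
\end{definition}

The definition makes sense whether or not $D(\bfM)$ is a $\Delta$-matroid.

\begin{convention}
Our algorithms count an operation in $K$ as one step. Our reductions produce matrices with entries in a fixed finite subset of $K$, so they make sense over any field. Over $\mathbb{Q}$ and over finite fields, the decision problems that we prove NP-hard are clearly in NP.
\end{convention}

\begin{theorem}[\cite{GIM2003}]\label{thm: GIM}
Over any field, the parity problem for skew-symmetric matrices is solvable in polynomial time.
\end{theorem}

\subsection{Quadratic forms}\label{sec: forms}

For a quadratic form $q$ on $K^r$, let $\nu(q)$ be the largest dimension of a subspace on which $q$ vanishes. The form is \emph{anisotropic} if $\nu(q)=0$.

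Suppose that $\operatorname{char}K\ne2$ and $\bfS$ is symmetric. Choose a row basis $Y$ of $\bfS$, and let $\bfV$ consist of the columns indexed by $Y$. By Lemma~\ref{lem: row basis} we may set $\bfQ=\bfS[Y]^{-1}$, and then
\begin{equation}\label{eq: factor}
\bfS=\bfV\bfQ\bfV^T.
\end{equation}
Indeed, the two sides agree in the rows indexed by $Y$, and in each of them the other rows are the same linear combinations of these. The form $q(y)=y^T\bfQ y$ is the nondegenerate part of the form of $\bfS$, and $\nu(q)$ is the \emph{Witt index} of $\bfS$. Over $\mathbb{R}$, it is the smaller of the numbers of positive and of negative eigenvalues.

\section{Lifts with several columns}\label{sec: lifts}

In \S\ref{sec: bordering} we border a skew-symmetric matrix with several columns and compare the result with a low-rank perturbation. In \S\ref{sec: algorithms} we turn the comparison into algorithms.

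\subsection{The bordered matrix}\label{sec: bordering}

Let $\bfA$ be skew-symmetric and indexed by $E$. Let $\bfV$ have rows indexed by $E$ and columns indexed by a set $Z$ of size $r$ disjoint from $E$. We write $\bfV_X$ for the submatrix formed by the rows in $X$.

\begin{definition}
Put
\[
\bfA_{\bfV}=\begin{pmatrix}\bfA&\bfV\\-\bfV^T&0\end{pmatrix}.
\]
Let $D^+(\bfA,\bfV)$ be the set system on $E$ in which $X$ is a basis if $X\cup J$ is a basis of $D(\bfA_{\bfV})$ for some $J\subseteq Z$.
\end{definition}

For $r=1$ the set $J$ is determined by the parity of $|X|$, and $D(\bfA_{\bfV})$ is the lift of $D(\bfA+\bfV\bfV^T)$ as in \cite{DK2026}. There the relation is proved by an identity between determinants. For larger $r$ we compare kernels.

\begin{lemma}\label{lem: common kernel}
A set $X\subseteq E$ is a basis of $D^+(\bfA,\bfV)$ if and only if no nonzero $x\in K^X$ satisfies both $\bfA[X]x=0$ and $\bfV_X^Tx=0$.
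\end{lemma}
\begin{proof}
The second condition says that the rows of $\bfN=\bfA_{\bfV}[X\cup Z]$ indexed by $X$ are independent. If they are, extend them to a row basis $X\cup J$ of $\bfN$. Then $\bfA_{\bfV}[X\cup J]$ is nonsingular by Lemma~\ref{lem: row basis}. Conversely, if some $\bfA_{\bfV}[X\cup J]$ is nonsingular, then these rows are independent already in the columns $X\cup J$.
\end{proof}

\begin{proposition}\label{prop: comparison}
Let $\bfM=\bfA+\bfV\bfQ\bfV^T$, where $\bfQ$ is any $r\times r$ matrix, and let $q(y)=y^T\bfQ y$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every basis of $D(\bfM)$ is a basis of $D^+(\bfA,\bfV)$.
\item If $X$ is a basis of $D^+(\bfA,\bfV)$, then $\dim\ker\bfM[X]\le\nu(q)$.
\end{enumerate}
In particular, $D(\bfM)=D^+(\bfA,\bfV)$ whenever $q$ is anisotropic.
\end{proposition}
\begin{proof}
We have $\bfM[X]=\bfA[X]+\bfV_X\bfQ\bfV_X^T$. A vector annihilated by $\bfA[X]$ and $\bfV_X^T$ is annihilated by $\bfM[X]$, so (i) follows from Lemma~\ref{lem: common kernel}.

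For (ii), consider the linear map $x\mapsto\bfV_X^Tx$ on $\ker\bfM[X]$. For $x$ in this kernel,
\[
q(\bfV_X^Tx)=x^T\bfM[X]x-x^T\bfA[X]x=0.
\]
So $q$ vanishes on the image, which therefore has dimension at most $\nu(q)$. If $\bfV_X^Tx=0$, then also $\bfA[X]x=\bfM[X]x=0$, and Lemma~\ref{lem: common kernel} gives $x=0$. Thus the map is injective.
\end{proof}

\subsection{Algorithms}\label{sec: algorithms}

The system $D^+(\bfA,\bfV)$ is a projection of a skew-symmetric $\Delta$-matroid. Such projections are known to be tractable; see \cite{KT2014,KW2025}. We include the short reduction to Theorem~\ref{thm: GIM}.

\begin{proposition}\label{prop: projection}
Given $\bfA$, $\bfV$, $T$ and $\Pi$, one can find in polynomial time a basis of $D^+(\bfA,\bfV)*T$ that splits the fewest pairs of $\Pi$. The number $r$ need not be fixed.
\end{proposition}
\begin{proof}
For $r=0$ this is Theorem~\ref{thm: GIM}, so let $r\ge1$. Take a copy $Z'$ of $Z$, and extend $\Pi$ by pairing each element of $Z$ with its copy. Let $\bfN=\bfA_{\bfV}\oplus\bfC$, where $\bfC$ is the matrix of Lemma~\ref{lem: even sets} on $Z'$. Fix $z'\in Z'$, and solve the parity problem for both $D(\bfN)*T$ and $D(\bfN)*(T\cup\{z'\})$.

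The bases of these two $\Delta$-matroids are the sets $(X\symdiff T)\cup J\cup J'$, where $X\cup J$ is a basis of $D(\bfA_{\bfV})$ and $J'\subseteq Z'$. The size of $J'$ is even in the first and odd in the second. Intersecting such a set with $E$ gives a basis of $D^+(\bfA,\bfV)*T$ and does not increase the number of split pairs. Conversely, every basis of $D^+(\bfA,\bfV)*T$ arises in this way with $J'$ the copy of $J$, and then no new pair is split. So the better of the two answers, intersected with $E$, is optimal.
\end{proof}

\begin{corollary}\label{cor: char two}
The parity problem is solvable in polynomial time for symmetric matrices over a field of characteristic two.
\end{corollary}
\begin{proof}
As in \cite{vGM2019} and \cite{DK2026}, we pass to squares. Let $\bfN$ be obtained from the symmetric matrix $\bfM$ by squaring every entry. Squaring is a field homomorphism, so $\det\bfN[X]=(\det\bfM[X])^2$ and $D(\bfN)=D(\bfM)$. If $\bfv$ is the diagonal of $\bfM$, then $\bfN-\bfv\bfv^T$ is symmetric with zero diagonal, hence skew-symmetric. The form $y^2$ is anisotropic, so Propositions~\ref{prop: comparison} and~\ref{prop: projection} apply.
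\end{proof}

\begin{corollary}\label{cor: subspace}
Let $\bfQ$ be fixed. If the zeros of $q(y)=y^T\bfQ y$ form a subspace $L$, then the parity problem for matrices $\bfA+\bfV\bfQ\bfV^T$ is solvable in polynomial time.
\end{corollary}
\begin{proof}
We first check that $q$ is constant on the cosets of $L$. Let $z\in L$ and $y\in K^r$, and put $b=q(y+z)-q(y)$. Then $q(y+cz)=q(y)+cb$ for all $c\in K$. If $b\neq0$, then $y+cz\in L$ for some $c$. Hence $y$ and $y+z$ both lie in $L$, and $b=0$, a contradiction.

Choose a surjective linear map $\bfP$ with kernel $L$. Then $q(y)=q'(\bfP y)$ for an anisotropic form $q'(y)=y^T\bfQ'y$. The matrix $\bfQ-\bfP^T\bfQ'\bfP$ has zero quadratic form, so it is skew-symmetric. Therefore
\[
\bfA+\bfV\bfQ\bfV^T=\bfA'+(\bfV\bfP^T)\,\bfQ'\,(\bfV\bfP^T)^T,
\qquad\text{where }\ \bfA'=\bfA+\bfV(\bfQ-\bfP^T\bfQ'\bfP)\bfV^T
\]
is skew-symmetric. Apply Propositions~\ref{prop: comparison} and~\ref{prop: projection}.
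\end{proof}

\begin{corollary}\label{cor: additive}
Let $\operatorname{char}K\ne2$, and let $\bfM$ be a symmetric matrix of the form \eqref{eq: saddle} in which $\bfS$ has Witt index $\nu$. One can find in polynomial time a basis of $D(\bfM)*T$ that splits at most $\delta(D(\bfM)*T,\Pi)+\nu$ pairs.
\end{corollary}
\begin{proof}
Negating the second block of rows changes the kernel of no principal submatrix. By \eqref{eq: factor}, it turns $\bfM$ into $\bfA+\bfV\bfQ\bfV^T$, where
\[
\bfA=\begin{pmatrix}0&\bfB\\-\bfB^T&0\end{pmatrix},
\]
$\bfV$ is padded with zero rows, and $\nu(q)=\nu$. Let $X\symdiff T$ be an optimal basis of $D^+(\bfA,\bfV)*T$, found by Proposition~\ref{prop: projection}. By Proposition~\ref{prop: comparison}, it splits at most $\delta(D(\bfM)*T,\Pi)$ pairs, and $\bfM[X]$ has rank at least $|X|-\nu$.

Let $Y\subseteq X$ be a row basis of the symmetric matrix $\bfM[X]$. By Lemma~\ref{lem: row basis}, $Y\symdiff T$ is a basis of $D(\bfM)*T$. It differs from $X\symdiff T$ in at most $\nu$ elements, so it splits at most $\nu$ more pairs.
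\end{proof}

\begin{remark}
Let $\bfM$ be a real matrix with $\bfM+\bfM^T$ positive semidefinite. Such matrices define the nonsymmetric determinantal point processes of \cite{GBDK2019}. Applying \eqref{eq: factor} to the symmetric part of $\bfM$ gives a positive definite $\bfQ$. So the parity problem for these matrices is solvable exactly, whatever the rank of the symmetric part.
\end{remark}

\section{Isotropic forms}\label{sec: hardness}

All of our hardness results come from one graph, which we build in \S\ref{sec: graph}. In \S\ref{sec: matrices} we put weights on its edges, and in \S\ref{sec: proofs} we prove Theorems~\ref{thm: symmetric}--\ref{thm: Witt}.

The idea is as follows. The pairs will force us to choose an odd number of vertices. A nonzero term of the principal minor must then use an odd cycle. All odd cycles will pass through one edge $st$, so the chosen vertices contain a path from $s$ to $t$. The pairs can then constrain the individual edges of that path.

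\subsection{A graph for a formula}\label{sec: graph}

Let $\varphi$ be a formula in conjunctive normal form with variables $x_1,\dots,x_n$ and $m\ge1$ clauses, each having between one and three literals. After removing pure literals, we may assume that each variable occurs with both signs. Let $O$ be the set of occurrences of literals in $\varphi$.

We first form a multigraph $G$ whose edges are colored by $O$. This is a version of the reduction of Gabow, Maheshwari and Osterweil \cite{GMO1976} for paths avoiding forbidden pairs. Start with vertices $u_0,\dots,u_{n+m}$, and put $s=u_0$ and $t=u_{n+m}$.
\begin{itemize}
\item For each variable $x_i$ and each truth value, join $u_{i-1}$ to $u_i$ by a path with new interior vertices. This path has one edge of color $o$ for each occurrence $o$ that is false when $x_i$ takes this value.
\item For the $j$-th clause, join $u_{n+j-1}$ to $u_{n+j}$ by one edge of color $o$ for each occurrence $o$ in the clause.
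\end{itemize}
A path is \emph{rainbow} if its edges have distinct colors.

\begin{lemma}\label{lem: rainbow}
The graph $G$ has a rainbow $s$--$t$ path if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
An $s$--$t$ path amounts to a truth assignment together with one occurrence from each clause. Each color appears on one variable path and on one clause edge. So a color is repeated exactly when a chosen occurrence is false under the assignment.
\end{proof}

Next we need a way to cover the vertices and colors that a path leaves unused. For this we use the familiar chain of triangles from matching theory. Enumerate $U=V(G)\cup O$ as $y_1,\dots,y_N$. Let $F$ be the graph on
\[
R=U\cup\{a_i,b_i,c_i:1\le i\le N\}\cup\{a_{N+1}\}
\]
whose edges are those of the triangles $a_ib_ic_i$, together with $y_ic_i$ and $b_ia_{i+1}$ for $1\le i\le N$. Note that $|R|=4N+1$ is odd.

\begin{lemma}\label{lem: chain}
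If $W\subseteq U$ has odd size, then $F-W$ has a perfect matching.
\end{lemma}
\begin{proof}
Take the edges $y_ic_i$ with $y_i\notin W$. For $i=1,\dots,N$ in turn, add $b_ia_{i+1}$ if an even number of the vertices $a_i,b_i,c_i$ is covered so far. Each triangle now has zero or two uncovered vertices, and in the second case we join them. The resulting matching covers every vertex of $F-W$ except possibly $a_{N+1}$. Since $F-W$ has even order, it covers $a_{N+1}$ too.
\end{proof}

\begin{definition}
The graph $H$ has vertex set $R\cup C$, where $C$ and a pairing $\Pi_C$ of $C$ are defined as follows.
\begin{enumerate}
\item For each edge $uv$ of $G$, of color $o$, the set $C$ contains a \emph{link} adjacent to $u$ and $v$, and a \emph{leaf} adjacent to $o$. These two vertices form a pair.
\item For each edge $uv$ of $F$, the set $C$ contains a leaf adjacent to $u$ and a leaf adjacent to $v$. These two vertices form a pair.
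\end{enumerate}
The only other edge of $H$ is $st$.
\end{definition}

Thus $H-st$ is bipartite with sides $R$ and $C$, and $H$ has $O(n+m)$ vertices. Its maximum degree is at most $7$, since a vertex of $G$ has at most six links and one leaf, and $s$ and $t$ have at most three links each.

A \emph{perfect fractional matching} of a graph assigns nonnegative weights to the edges so that the weights at each vertex sum to $1$.

\begin{proposition}\label{prop: graph}
The following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $\varphi$ is satisfiable;
\item for some union $I$ of pairs of $\Pi_C$, one component of $H[R\cup I]$ is an odd cycle through $st$, and all other components are single edges;
\item for some union $I$ of pairs of $\Pi_C$, the graph $H[R\cup I]$ has a perfect fractional matching.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a), and let $P$ be a rainbow $s$--$t$ path with $k$ edges. Let $W\subseteq U$ consist of its $k+1$ vertices and its $k$ colors. By Lemma~\ref{lem: chain}, $F-W$ has a perfect matching. Let $I$ be the union of the pairs that belong to the edges of this matching or to the edges of $P$.

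In $H[R\cup I]$, the vertices of $P$, the $k$ links and the edge $st$ form a cycle of length $2k+1$. No vertex of $P$ has a leaf in $I$. Every other vertex of $R$ has exactly one leaf in $I$ and no link in $I$. This proves (b).

If (b) holds, give weight $1/2$ to the edges of the cycle and weight $1$ to the other edges. This proves (c).

Assume (c), and let $\omega$ be the fractional matching. Let $Y$ be the vertex set of a union of components of the bipartite graph $H[R\cup I]-st$. Summing $\omega$ at the vertices on each side gives
\begin{equation}\label{eq: count}
|Y\cap R|-|Y\cap I|=\omega(st)\cdot|Y\cap\{s,t\}|.
\end{equation}
First take $Y=R\cup I$. Since $|R|$ is odd and $|I|$ is even, $2\omega(st)$ is an odd integer, so $\omega(st)=1/2$. Now let $Y$ be the component of $s$. The left side of \eqref{eq: count} is an integer, so $t\in Y$.

Hence $H[R\cup I]-st$ contains an $s$--$t$ path. It passes through no leaf, so it corresponds to an $s$--$t$ path in $G$ all of whose links lie in $I$. Suppose that two of its edges have the same color $o$. Then $I$ contains the two leaves paired with their links, and both are adjacent to $o$. The edge at a leaf has weight $1$, so the weights at $o$ sum to at least $2$, which is impossible. The path is therefore rainbow, and (a) follows from Lemma~\ref{lem: rainbow}.
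\end{proof}

\subsection{Matrices supported on the graph}\label{sec: matrices}

Fix $\varepsilon\in\{1,-1\}$ and $\lambda,\mu\in K$. Let $\bfM_\varphi(\varepsilon,\lambda,\mu)$ be the matrix $\bfM$ indexed by $R\cup C$ with
\[
\bfM_{st}=\lambda,\qquad \bfM_{ts}=\mu,\qquad
\bfM_{vc}=1\ \text{ and }\ \bfM_{cv}=\varepsilon\quad\text{for each edge $vc$ with $v\in R$, $c\in C$},
\]
and with all other entries zero.

\begin{proposition}\label{prop: matrix}
Suppose that $\lambda+\mu\ne0$, and let $\bfM=\bfM_\varphi(\varepsilon,\lambda,\mu)$. Then $\varphi$ is satisfiable if and only if $\bfM[R\cup I]$ is nonsingular for some union $I$ of pairs of $\Pi_C$.
\end{proposition}
\begin{proof}
Suppose that $\bfM[R\cup I]$ is nonsingular. Then some permutation $\pi$ of $R\cup I$ has $\bfM_{v,\pi(v)}\ne0$ for all $v$, so each $v\pi(v)$ is an edge of $H$. For every $v$, add $1/2$ to the weight of the edge $v\pi(v)$. The result is a perfect fractional matching, and $\varphi$ is satisfiable by Proposition~\ref{prop: graph}.

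Conversely, take $I$ as in Proposition~\ref{prop: graph}(b). The matrix $\bfM[R\cup I]$ is block diagonal, with one block for each component. A single edge gives a block of determinant $-\varepsilon$. For the cycle, of length $2k+1$, only the two rotations contribute to the determinant, and both are even permutations. Each uses $k$ entries equal to $1$, $k$ entries equal to $\varepsilon$, and one of $\lambda$ and $\mu$. So this block has determinant $\varepsilon^k(\lambda+\mu)\ne0$.
\end{proof}

It remains to express the condition that all of $R$ is chosen. Add a copy $R'$ of $R$ to the index set, with zero rows and columns, and keep the name $\bfM$. Let $\Pi$ consist of $\Pi_C$ and the pairs $\{v,v'\}$ for $v\in R$.

\begin{corollary}\label{cor: reduction}
If $\lambda+\mu\neq0$, then $\delta(D(\bfM)*R,\Pi)=0$ if and only if $\varphi$ is satisfiable.
\end{corollary}
\begin{proof}
A basis $X$ of $D(\bfM)$ avoids $R'$. Hence $X\symdiff R$ splits no pair exactly when $R\subseteq X$ and $X\cap C$ is a union of pairs. Apply Proposition~\ref{prop: matrix}.
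\end{proof}

\subsection{Proofs of the main theorems}\label{sec: proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm: symmetric}]
Part (i) is Corollary~\ref{cor: char two}. For (ii), take $\varepsilon=\lambda=\mu=1$. Then $\bfM$ is the adjacency matrix of $H$ with isolated vertices added, and $\lambda+\mu=2\ne0$. By Corollary~\ref{cor: reduction}, this is a polynomial reduction from 3-SAT.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: forms}]
The first assertion is Corollary~\ref{cor: subspace}. Suppose that the zeros of $q$ do not form a subspace. They are closed under scalar multiplication, so there are $y,z\in K^r$ with $q(y)=q(z)=0$ and $q(y+z)\ne0$. Put $\lambda=y^T\bfQ z$ and $\mu=z^T\bfQ y$. Then $\lambda+\mu=q(y+z)\neq0$.

Let $\bfV$ have $y^T$ in row $s$, $z^T$ in row $t$, and zeros elsewhere. The matrix $\bfV\bfQ\bfV^T$ has $\lambda$ in position $(s,t)$, $\mu$ in position $(t,s)$, and zeros elsewhere. The matrix $\bfA=\bfM_\varphi(-1,0,0)$ is skew-symmetric, and
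\[
\bfA+\bfV\bfQ\bfV^T=\bfM_\varphi(-1,\lambda,\mu).
\]
Adding zero rows for $R'$ preserves this form, so Corollary~\ref{cor: reduction} gives NP-hardness.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: Witt}]
The algorithm is Corollary~\ref{cor: additive}. For the lower bound, take the direct sum of $\nu$ copies of the instance in the proof of Theorem~\ref{thm: symmetric}. It has the form \eqref{eq: saddle}, with $\bfS$ indexed by the $\nu$ copies of $R$. The nondegenerate part of $\bfS$ is a sum of $\nu$ hyperbolic planes, one for each copy of $st$, so $\bfS$ has Witt index $\nu$.

If $\varphi$ is satisfiable, the optimum is $0$. Otherwise every basis splits a pair in each copy, and the optimum is at least $\nu$. An algorithm with additive error $\nu-1$ would distinguish these cases.
\end{proof}

\begin{remark}
Outside characteristic two, Theorem~\ref{thm: symmetric} has three further implications. First, the minimax theorem of \cite{GIM2003} has no efficiently verifiable analogue for symmetric matrices over $\mathbb{Q}$ or a finite field, unless $\mathrm{NP}=\mathrm{coNP}$. Second, our instances have $O(n+m)$ elements. Under the exponential time hypothesis, the sparsification lemma \cite{IPZ2001} therefore excludes running time $2^{o(|E|)}$. Third, taking polynomially many copies shows that, for each fixed $\eta>0$, it is NP-hard to distinguish optimum $0$ from optimum at least $|E|^{1-\eta}$.
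\end{remark}

\section{Further consequences}\label{sec: consequences}

We apply the construction to Hermitian matrices, to problems on two $\Delta$-matroids, and to matchings.

\subsection{Hermitian matrices}

Let $\sigma$ be an automorphism of $K$ with $\sigma^2=\mathrm{id}$, and let $\varepsilon=\pm1$. A matrix is \emph{$(\sigma,\varepsilon)$-Hermitian} if $\bfM_{ji}=\varepsilon\,\sigma(\bfM_{ij})$ for all $i,j$. These matrices also define $\Delta$-matroids. Over $\mathbb{F}_4$ with its nontrivial automorphism, they give the quaternary $\Delta$-matroids studied by Brijder and Hoogeboom \cite{BH2012}.

\begin{corollary}\label{cor: Hermitian}
The parity problem for $(\sigma,\varepsilon)$-Hermitian matrices is solvable in polynomial time if $\sigma=\mathrm{id}$ and $\varepsilon=-1$ in $K$. In all other cases it is NP-hard.
\end{corollary}
\begin{proof}
In the first case the matrices are skew-symmetric, or symmetric in characteristic two. Use Theorem~\ref{thm: GIM} or Corollary~\ref{cor: char two}.

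If $\lambda+\varepsilon\sigma(\lambda)=0$ for all $\lambda\in K$, then $\lambda=1$ gives $\varepsilon=-1$, and so $\sigma=\mathrm{id}$. In every other case we can thus choose $\lambda$ with $\lambda+\varepsilon\sigma(\lambda)\ne0$. The matrix $\bfM_\varphi(\varepsilon,\lambda,\varepsilon\sigma(\lambda))$ is $(\sigma,\varepsilon)$-Hermitian, and Corollary~\ref{cor: reduction} applies.
\end{proof}

\subsection{Intersection and delta-covering}

For two $\Delta$-matroids on $E$, the \emph{intersection problem} asks for a common basis. The \emph{delta-covering problem} asks for a basis of each such that their symmetric difference is largest \cite{Bouchet1995,BJ2000}. For skew-symmetric representations, both reduce to Theorem~\ref{thm: GIM}.

\begin{corollary}\label{cor: covering}
Let $\operatorname{char}K\ne2$. Given symmetric $0/1$ matrices $\bfM$ and $\bfN$ indexed by $E$, it is NP-hard to decide whether some $X\subseteq E$ makes both $\bfM[X]$ and $\bfN[E\setminus X]$ nonsingular over $K$. Consequently, the intersection and delta-covering problems are NP-hard for $\Delta$-matroids represented by symmetric matrices over $K$.
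\end{corollary}
\begin{proof}
Let $E=R\cup C$ and $\bfM=\bfM_\varphi(1,1,1)$. Let $\bfN$ be the adjacency matrix of the graph on $E$ whose edges are the pairs of $\Pi_C$. Then $\bfN[E\setminus X]$ is nonsingular exactly when $X=R\cup I$ for a union $I$ of pairs. The first assertion follows from Proposition~\ref{prop: matrix}.

The sets $X$ in question are the common bases of $D(\bfM)$ and $D(\bfN)*E$. Moreover, one exists if and only if the delta-covering problem for $D(\bfM)$ and $D(\bfN)$ has optimum $|E|$.
\end{proof}

\subsection{Partly integral matchings}

One can find a perfect fractional matching in polynomial time if all edges must have integer weights, or if none must. The intermediate problem is hard.

\begin{corollary}\label{cor: fractional}
Given a graph with some marked edges, it is NP-complete to decide whether it has a perfect fractional matching with integer weights on the marked edges. This holds even if the marked edges form a matching and the unmarked edges form a bipartite graph plus one edge.
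\end{corollary}
\begin{proof}
Once the marked weights are guessed, what remains is a linear program, so the problem is in NP. For hardness, add to $H$ a marked edge joining each pair of $\Pi_C$. Choosing the marked edges of weight $1$ is the same as choosing the union $I$ of the remaining pairs. The unmarked edges must then carry a perfect fractional matching of $H[R\cup I]$. Apply Proposition~\ref{prop: graph}.
\end{proof}

\subsection{What remains open}

The parity problem can be read as a Boolean constraint satisfaction problem in which every variable occurs twice. In that language, Theorem~\ref{thm: symmetric} shows that $\Delta$-matroid constraints given by symmetric matrices are intractable. Our reduction uses a constraint of unbounded arity. It therefore does not decide the conjecture that every fixed finite set of $\Delta$-matroid constraints is tractable; see \cite{KKR2018,SZ2023}.

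Over $\mathbb{R}$, Theorem~\ref{thm: Witt} solves the parity problem exactly for positive semidefinite matrices. It solves it within an error of one pair for symmetric matrices with one negative eigenvalue. Our hard matrices have many eigenvalues of each sign, which leaves the following question.

\begin{question}
Is the parity problem solvable in polynomial time for rational symmetric matrices with exactly one negative eigenvalue?
\end{question}

\end{document}
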